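\documentclass[12pt]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{Heights, Shifted Products, and an Optimal Expander}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of growth of an expander studied by Hanson, Roche-Newton and Senger, and by Roche-Newton and Wong. We prove that every finite set $X\subset\C$ with $|X|\ge3$ contains elements $x,x'$ such that
\[
\left|\frac{(xX+1)^{(2)}(x'X+1)^{(2)}}{(xX+1)^{(2)}(x'X+1)}\right|\gg|X|^{7}.
\]
The previous exponent, for real sets, was $31/12$. The new bound has no logarithmic loss and is optimal up to the constant. We also obtain the optimal bound for any number of factors. The proof uses the product formula in a number field.
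\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We first fix notation. We write $U\ll V$, $V\gg U$ or $U=O(V)$ when $|U|\le CV$ for a constant $C$, and subscripts record the parameters on which $C$ may depend. The symbol $\gtrsim$ also allows the loss of a fixed power of a logarithm. Logarithms are natural. The set of products of $k$ elements of $Y$ is $Y^{(k)}$, and zero denominators are omitted from quotient sets. For a finite set $Y\subset\C^*$, the energy $E_k(Y)$ is the number of solutions of
\[
y_1\cdots y_k=y_{k+1}\cdots y_{2k},\qquad y_i\in Y.
\]

A recurring theme of sum-product theory is that an additive shift disturbs multiplicative structure. There are limits to what a fixed shift can do. Following the disproof of the real sum-product conjecture by Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ}, it was shown by Roche-Newton, Schildkraut and Warren \cite{RNSW} that $AA$ and $(A+1)(A+1)$ can both have size $O(|A|^{2-c})$. We consider a problem in which there are as many shifted sets to choose from as there are elements, and we show that one of them grows as fast as possible.

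\subsection{Products and Shifts}
In their work on dot products, Hanson, Roche-Newton and Senger \cite{HRNS} used convexity and a squeezing argument to show that every finite $X\subset\R$ contains $x,x'$ with
\begin{equation}\label{old}
\left|\frac{(xX+1)^{(2)}(x'X+1)^{(2)}}{(xX+1)^{(2)}(x'X+1)}\right|\gtrsim|X|^{5/2}.
\end{equation}
Roche-Newton and Wong \cite[Theorem 1.1]{RNW} brought in the Elekes-Szab\'o Theorem and raised the exponent to $31/12$. Lu \cite{Lu} then removed the logarithmic factor from their bound, which is the best previous result that we know of. The set in \eqref{old} plainly has at most $|X|^7$ elements. Our main result matches this.

\begin{theorem}\label{thm:main}
For any finite set $X\subset\C$ with $|X|\ge3$, there exist distinct $x,x'\in X$ such that
\[
\left|\frac{(xX+1)^{(2)}(x'X+1)^{(2)}}{(xX+1)^{(2)}(x'X+1)}\right|\gg|X|^{7}.
\]
\end{theorem}

The particular arrangement of seven factors was dictated by the squeezing argument, and it plays no role here. Theorem \ref{thm:main} follows from the next result with $k=7$, $\lambda=1$ and $m=\lceil|X|/2\rceil$.

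\begin{theorem}\label{thm:general}
Let $k\ge2$, let $\lambda\in\C^*$, let $X\subset\C$ be finite, and let $m$ be an integer with $2\le m\le|X|$. There is a set $X_0\subset X$ with $|X_0|<m$ such that
\[
\left|(x_1X+\lambda)^{\pm1}\cdots(x_kX+\lambda)^{\pm1}\right|\gg_k m^k
\]
for all $x_1,\dots,x_k\in X\setminus X_0$, not necessarily distinct, and all choices of signs.
\end{theorem}

In particular, $|(xX+1)^{(k)}|\gg_k|X|^k$ for some $x\in X$. Taking logarithms also replaces $31/12$ by $7$ in the results of \cite{RNW} on the convex function $\log(e^t+\lambda)$.

\subsection{Translates}
Up to a dilation, $xX+1$ is the translate $X-b$ with $b=-1/x$. For real translates, Roche-Newton \cite{RN} proved that $|(A+a)(A+a')|\gg|A|^2/\log|A|$ for some $a,a'\in A$. Fang, He and Zhu \cite{FHZ} proved that $|(A+a)^{(2)}|\gg|A|^{5/3}$ for some $a\in A$.

The analogue of Theorem \ref{thm:general} for an arbitrary family of translates is false. If $A=\{1,\dots,n\}$, then $|(A+a)^{(2)}|=o(n^2)$ uniformly in $a\in A$, by Erd\H{o}s's multiplication table theorem (see \cite{F}). In this example, many ratios of elements of $A+a$ have small numerator and denominator. The next theorem shows that such ratios are the only obstruction. Here $h$ is the absolute logarithmic Weil height, which is recalled in Section \ref{sec:product}.

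\begin{theorem}\label{thm:translates}
For every $k\ge2$ and $\delta>0$ there is $\gamma=\gamma(k,\delta)>0$ with the following property. Let $A$ and $B$ be disjoint sets of $n$ algebraic numbers each, all of height at most $W$, where $W\ge1$. Suppose that $\ell\ge1$, and that the sets $G_b\subset A$, for $b\in B$, satisfy $\sum_{b}|A\setminus G_b|\le\gamma n^2$ and
\begin{equation}\label{separated}
\left|\left\{a'\in G_b: h\left(\frac{a'-b}{a-b}\right)\le\delta W\right\}\right|\le\ell
\qquad\text{for all }b\in B,\ a\in G_b.
\end{equation}
Then there exist $b\in B$ and $S\subset A$ with $|S|\gg_{k,\delta}n$ and $E_k(S-b)\ll_{k,\delta,\ell}n^k$.
\end{theorem}

We prove this in Section \ref{sec:translates}. In Section \ref{sec:main} we use the relation $B=-1/A$ to arrange that \eqref{separated} holds.

Several of the ingredients have earlier sources. The idea of studying an arbitrary finite set through the product formula, with the distances at every place encoded by random cells, comes from OpenAI's work on pinned distances \cite{O}. A related positivity argument underlies the solution of Erd\H{o}s Problem 126 reported in \cite{AB}. Lemma \ref{lem:equi} and the estimate \eqref{bilu} are variants of the equidistribution of points of small height \cite{Bi,FRL}. The use of valuations to obtain orthogonality in sum-product problems goes back to Chang \cite{C}, and the passage from there to a square function is standard (see \cite{P}). We prove the versions that we need.

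%%%%%%%%%%%%%%%%%%%%%
\section{The Product Formula}\label{sec:product}

Let $K$ be a number field. For each place $v$, let $|\cdot|_v$ extend a standard absolute value of $\Q$, and put $d_v=[K_v:\Q_v]/[K:\Q]$. For each infinite place we fix a corresponding embedding of $K$ in $\C$.

A \emph{vector} is a finitely supported real function $z=(z_v)$ on the places. Inequalities between vectors, and the operations $|z|$, $\min$, $\max$, $\sgn z$ and $z_\pm=\max(\pm z,0)$, are understood pointwise. We write
\[
\|z\|=\sum_vd_v|z_v|,\qquad\langle z',z\rangle=\sum_vd_vz'_vz_v.
\]
The indicator $\one_\infty$ of the infinite places has norm $1$.

For $x\in K^*$, let $L(x)=(\log|x|_v)_v$. The product formula states that $\sum_vd_v\log|x|_v=0$. The height of $x$ is
\[
h(x)=\|L(x)_+\|=\|L(x)_-\|=\tfrac12\|L(x)\|,
\]
and $h(0)=0$. We will freely use the standard facts (see \cite[Chapter 1]{BG})
\[
h(1/x)=h(x),\qquad h(xy)\le h(x)+h(y),\qquad h(x\pm y)\le h(x)+h(y)+1,
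\]
and the triangle inequality in the form $L(x\pm y)\le\max(L(x),L(y))+\one_\infty$.

We now recast the product formula as a statement about balls. A \emph{ball} comes labelled with a place $v$ and a level $t\in\R$.
\begin{itemize}
\item If $v$ is finite, the balls of level $t$ are the classes of the equivalence relation $|x-y|_v\le e^t$ on $K$. They carry counting measure.
\item If $v$ is infinite, they are the closed discs of diameter $e^t$ in $\C$. They carry Lebesgue measure on their centres, divided by the area of one disc.
\end{itemize}
Integrating these measures against $d_v\,dt$ and summing over $v$ gives a measure $\omega$ on all balls. A ball is \emph{small} if $t<0$, and \emph{large} otherwise.

For fixed $v$ and $t$, the balls containing a given point have mass $1$. Those containing two distinct points $x,y$ have mass
\begin{equation}\label{twopoints}
\one_{t\ge u}-\beta_v(t-u),\qquad u=\log|x-y|_v.
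\end{equation}
Here $\beta_v=0$ if $v$ is finite. If $v$ is infinite, then $\beta_v$ is a fixed function $\beta$ which vanishes for $t<0$ and satisfies $0\le\beta(t)\le2e^{-t}$. Indeed, translating a disc of diameter $1$ by a distance $\rho$ uncovers an area of at most $\rho$.

\begin{lemma}\label{lem:balls}
For distinct $x,y\in K$,
\[
\omega\{C\text{ small}:x,y\in C\}\le h(x-y),\qquad
\omega\{C\text{ large}:x\in C,\ y\notin C\}\le h(x-y)+2.
\]
The difference between these two masses does not depend on $x$ and $y$.
\end{lemma}

\begin{proof}
By \eqref{twopoints}, the contributions of $v$ to the two masses are $d_v$ times
\[
u_--\int_{-\infty}^0\beta_v(t-u)\,dt\qquad\text{and}\qquad u_++\int_0^\infty\beta_v(t-u)\,dt.
\]
This gives the bounds. The second expression exceeds the first by $u+\int\beta_v$. By the product formula, the total difference is $\int\beta$.
\end{proof}

Until the end of Section \ref{sec:translates}, $A,B\subset K$ are disjoint finite sets whose elements have height at most $W$, where $W\ge1$. Thus differences of elements of $A\cup B$ have height at most $3W$. We fix $k\ge2$ and $\delta>0$. A parameter $0<\eta<1/2$ will be chosen in Lemma \ref{lem:relations}. In the rest of this section, implied constants depend only on $k$.

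\begin{definition}\label{def:sigma}
For $a\in A$ and non-empty $D\subset B$, let $\sigma(a,D)$ be the largest integer $s$ with $1\le s\le|D|$ such that
\[
\int_{\{C\text{ small}\,:\ a\in C,\ |C\cap D|<s\}}|C\cap D|\,d\omega(C)\le\eta^3W|D|.
\]
\end{definition}

The inequality always holds for $s=1$. Informally, $\sigma(a,D)$ is large when the differences between $a$ and the points of $D$ owe little of their height to primes that divide few of these differences. The next lemma shows that any sufficiently large set of such points $a$ is distributed like $D$.

\begin{lemma}\label{lem:equi}
Let $s\ge\eta^{-4}$, and let $S\subset A$ and $D\subset B$ be non-empty. Suppose that $\sigma(a,D)\ge s$ for all $a\in S$, and that $|S|\ge\eta^{-4}|D|/s$. If $\mathcal F$ is a family of balls with $\omega(\mathcal F)\le100kW/\eta$, then
\[
\int_{\mathcal F}\left|\frac{|C\cap S|}{|S|}-\frac{|C\cap D|}{|D|}\right|d\omega(C)\ll\eta W.
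\]
\end{lemma}

\begin{proof}
Note that $|D|\ge s$. Write $\nu=|C\cap S|/|S|$ and $\mu=|C\cap D|/|D|$. Let $\nu_2$ and $\mu_2$ be the proportions of pairs of distinct points of $S$ and of $D$, respectively, that lie in $C$. Put
\begin{equation}\label{H}
H:=\nu_2-2\nu\mu+\mu_2=(\nu-\mu)^2-\frac{\nu(1-\nu)}{|S|-1}-\frac{\mu(1-\mu)}{|D|-1}.
\end{equation}
Average the constant difference in Lemma \ref{lem:balls} over the pairs of distinct points in each of $S\times S$, $D\times D$, $S\times D$ and $D\times S$. Adding the first two averages and subtracting the last two gives $\int H\,d\omega=0$.

Let $\mathcal T$ consist of the small balls $C\notin\mathcal F$ with $|C\cap D|<s$. By Definition \ref{def:sigma},
\[
\int_{\mathcal T^c}H\,d\omega=-\int_{\mathcal T}H\,d\omega\le2\int_{\mathcal T}\nu\mu\,d\omega\le2\eta^3W.
\]
Now let $x,y\in A\cup B$. By Lemma \ref{lem:balls}, the small balls containing $x$ and at least $s$ points of $D$ have mass at most $3W|D|/(s-1)$. So the balls in $\mathcal T^c$ that contain $x$ but not $y$ have mass at most
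\[
\frac{3W|D|}{s-1}+\omega(\mathcal F)+5W\ll\frac{W|D|}{\eta s}.
\]
Averaging over $x$ and $y$ gives the same bound for the integrals of $\nu(1-\nu)$ and $\mu(1-\mu)$ over $\mathcal T^c$. Both $|S|$ and $|D|$ are at least $\eta^{-4}|D|/s$, so \eqref{H} yields
\[
\int_{\mathcal T^c}(\nu-\mu)^2\,d\omega\ll\eta^3W.
\]
Since $\mathcal F\subset\mathcal T^c$, the lemma follows from the Cauchy-Schwarz inequality.
\end{proof}

We will use this through its consequences for linear relations among the vectors $L(a-b)$.

\begin{lemma}\label{lem:relations}
The following holds if $\eta$ is sufficiently small in terms of $k$ and $\delta$. Let $s\ge\eta^{-4}$, and let $S\subset A$ and $D\subset B$ be non-empty, with $\sigma(a,D)\ge s$ for all $a\in S$. Put $\Delta=\eta^{-4}|D|/s$ and fix $b\in B$. Then there are a vector $\bar p$ with $\|\bar p\|\le6W$ and, for each vector $z$ with $\|z\|\le24kW$, a set $N(z)\subset S$ with $|N(z)|\le4\Delta$, such that the vectors $w_a=L(a-b)-\bar p$ have these properties.
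\begin{enumerate}
\item[(i)] If $z=\pm w_a\pm w_{a'}$ with $a,a'\in S\setminus N(z)$, then $\|z\|\le\delta W$.
\item[(ii)] Suppose that $z=\pm w_{a_1}\pm\dots\pm w_{a_r}$ with $1\le r\le2k$ and $a_i\in S\setminus N(z)$, and that $a_i\notin N(w_{a_j})$ whenever $i\ne j$. Then $\|w_{a_1}\|\le\delta W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y_a=L(a-b)$, so that $\|y_a\|\le6W$. A \emph{test function} is a measurable function $\phi(v,t)\in[-1,1]$ whose support has measure at most $100kW/\eta$ with respect to $d_v\,dt$, and which is constant on $|t|\le1/\eta$ for each infinite $v$.

\begin{claim}
Let $\phi$ be a test function and put $T(a)=\sum_vd_v\int_0^{y_{a,v}}\phi(v,t)\,dt$. For all but at most $2\Delta$ elements $a\in S$, the value $T(a)$ is within $O(\eta W)$ of the mean of $T$ on $S$.
\end{claim}

\begin{proof}[Proof of Claim]
We may assume that $|S|\ge\Delta$. Let $\mathcal F$ be the family of balls containing $b$ whose place and level lie in the support of $\phi$. Then $\omega(\mathcal F)\le100kW/\eta$. Put $U(a)=\int_{\mathcal F}\phi\,\one_{a\in C}\,d\omega(C)$. By \eqref{twopoints},
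\[
T(a)+U(a)=\sum_vd_v\int_0^\infty\phi(v,t)\,dt-\sum_{v\mid\infty}d_v\int\phi(v,t)\beta(t-y_{a,v})\,dt.
\]
At an infinite place we have $|\phi(v,t)-\phi(v,0)|\le2\eta|t|$, so the last integral equals $\phi(v,0)\int\beta+O(\eta(1+|y_{a,v}|))$. Hence $T+U$ is constant on $S$ up to an error $O(\eta W)$.

By Lemma \ref{lem:equi}, the means of $U$ on any two subsets of $S$ of size at least $\Delta$ differ by $O(\eta W)$. The same is therefore true of $T$. So fewer than $\Delta$ values of $T$ exceed its mean on $S$ by a sufficiently large multiple of $\eta W$, and fewer than $\Delta$ fall short of it by that amount.
\end{proof}

Define
\[
R=\eta^{-1}\Big(\one_\infty+\frac1{|S|}\sum_{a\in S}|y_a|\Big),\qquad
p_a=\max(-R,\min(y_a,R)),\qquad q_a=y_a-p_a,
\]
and let $\bar p$ be the mean of $p_a$ on $S$. Then $\|R\|\le7W/\eta$, $\|\bar p\|\le6W$ and $w_a=(p_a-\bar p)+q_a$.

Given $z$, write $z^*=|z|+2|\bar p|$. We apply the claim to the test functions
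\[
\sgn(z_v)\one_{|t|\le R_v}\qquad\text{and}\qquad\sgn(t)\one_{R_v<|t|\le R_v+z^*_v}.
\]
They give $T(a)=\langle\sgn z,p_a\rangle$ and $T(a)=\|\min(z^*,|q_a|)\|$, respectively. The latter has mean at most $\eta\|z^*\|$, because at each place $q_a$ is non-zero for at most $\eta|S|$ elements $a$, by Markov's inequality. So there is a set $N(z)$ of size at most $4\Delta$ such that
\begin{equation}\label{typical}
|\langle\sgn z,p_a-\bar p\rangle|+\|\min(z^*,|q_a|)\|\ll\eta W\qquad\text{for all }a\in S\setminus N(z).
\end{equation}

For (i), let $q=\pm q_a\pm q_{a'}$, with the same signs as in $z$. At each place, $q_a$ is an odd $1$-Lipschitz function of $y_a$. Thus $|q|\le|\pm y_a\pm y_{a'}|\le z^*$, and so
\[
|q|\le\min(z^*,|q_a|)+\min(z^*,|q_{a'}|).
\]
Now \eqref{typical} gives $\|q\|\ll\eta W$, and then $\|z\|=\langle\sgn z,z\rangle\ll\eta W$.

For (ii), we have $|q_{a_i}|\le|w_{a_i}|+|\bar p|\le z^*+\sum_{j\ne i}w_{a_j}^*$, and so
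\[
|q_{a_i}|\le\min(z^*,|q_{a_i}|)+\sum_{j\ne i}\min(w_{a_j}^*,|q_{a_i}|).
\]
By \eqref{typical}, $\|q_{a_i}\|\ll\eta W$ for every $i$. Using \eqref{typical} again, we find that $\langle\sgn z,w_{a_i}\rangle\ll\eta W$ for all $i$, and that $\langle\sgn w_{a_1},w_{a_i}\rangle\ll\eta W$ for $i\ne1$. Pairing the relation with $\sgn z$ gives $\|z\|\ll\eta W$. Pairing it with $\sgn w_{a_1}$ then gives $\|w_{a_1}\|\ll\eta W$.

Both bounds are at most $\delta W$ when $\eta$ is small enough.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:translates}}\label{sec:translates}

Fix $\eta=\eta(k,\delta)$ as in Lemma \ref{lem:relations}, and assume \eqref{separated}. We need two lemmas. The first bounds the energy directly when $\sigma$ is large. The second allows us to pass to intersections of balls when it is not.

\begin{lemma}\label{lem:count}
In the setting of Lemma \ref{lem:relations}, suppose also that $S\subset G_b$. Then
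\[
E_k(S-b)\ll_{k,\ell}|S|^k+\Delta^{2k}|S|^{k-1}.
\]
\end{lemma}

\begin{proof}
Note that $\Delta\ge1$. By \eqref{separated}, every vector $z$ satisfies
\begin{equation}\label{few}
|\{a\in S:\|w_a-z\|\le\delta W\}|\le\ell.
\end{equation}
In a solution $(a_1,\dots,a_{2k})$ counted by $E_k(S-b)$, any $2k-1$ variables determine the last one, and
\begin{equation}\label{relation}
w_{a_1}+\dots+w_{a_k}-w_{a_{k+1}}-\dots-w_{a_{2k}}=0.
\end{equation}
For each solution, choose a maximal family of disjoint pairs $(i,j)$ of distinct indices with $a_j\in N(w_{a_i})$. There are $O_k(1)$ possible families, so we may fix one, with $r$ pairs say. The two variables in a pair can be chosen in at most $4\Delta|S|$ ways.

Suppose that $r<k$. We choose the paired variables first, and then the others one at a time. At each stage, \eqref{relation} determines the signed sum $z$ of the terms not yet chosen. By maximality and Lemma \ref{lem:relations}(ii), one of the remaining variables $a$ lies in $N(z)$ or has $\|w_a\|\le\delta W$. There are at most $2k$ choices for its index and $4\Delta+\ell$ for its value. This gives $O_{k,\ell}(\Delta^{2k}|S|^{k-1})$ solutions.

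Suppose that $r=k$, and consider the signed sum of the two terms of \eqref{relation} in each pair. By \eqref{few}, there are at most $(\ell|S|)^k$ solutions in which all these sums have norm at most $\delta W$. If some pair has a sum $z$ of larger norm, we choose the other $k-1$ pairs first. They determine $z$. By Lemma \ref{lem:relations}(i), one of the last two variables lies in $N(z)$, and it determines the other. This gives $O_k(\Delta^k|S|^{k-1})$ solutions.
\end{proof}

Let $\Omega$ be the restriction of $\omega/(12kW)$ to the small balls. We write $\Omega^j$ for the product measure on $j$-tuples of small balls, with $\Omega^0$ giving mass $1$ to the empty tuple. When $b\in B$ is fixed and $S\subset A$, we put
\[
f_S(\chi)=\sum_{a\in S}\chi(a-b),
\]
where $\chi$ ranges over the compact dual of the discrete group $K^*$, with its Haar probability measure. Thus $E_k(S-b)=\|f_S\|_{2k}^{2k}$.

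\begin{lemma}\label{lem:cells}
Fix $b\in B$ and $j\ge0$. For each tuple $\xi=(C_1,\dots,C_j)$ of small balls containing $b$, let $S_\xi\subset A\cap C_1\cap\dots\cap C_j$ depend measurably on $\xi$. Then there are a finite set $\Pi$ of tuples and pairwise disjoint sets $S'_\xi\subset S_\xi$, for $\xi\in\Pi$, whose union $S'$ satisfies
\begin{align}
|S'|&\ge\tfrac12e^{-j}\Big(\int|S_\xi|\,d\Omega^j(\xi)+\sum_{\xi\in\Pi}|S_\xi|\Big),\label{mass}\\
E_k(S'-b)^{1/k}&\ll_{k,j}\Big\|\sum_{\xi\in\Pi}|f_{S'_\xi}|^2\Big\|_k.\label{square}
\end{align}
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. Write $y_a=L(a-b)$. Say that a small ball $C\ni b$, with place $v$ and level $t$, \emph{touches} $a\in A$ if $|t|\le2k|y_{a,v}|$. If $a\in C$, then $|y_{a,v}|\ge|t|$, so $C$ touches $a$. The balls touching $a$ have $\Omega$-mass $2k\|y_a\|/(12kW)\le1$.

Let $\Pi_1,\dots,\Pi_j$ be independent Poisson processes of intensity $\Omega$ on the balls that touch some element of $A$. This intensity is finite and has no atoms. Put $\Pi=\Pi_1\times\dots\times\Pi_j$. For $\xi=(C_1,\dots,C_j)\in\Pi$, let $S'_\xi$ consist of those $a\in S_\xi$ such that, for every $i$, the only ball of $\Pi_i$ touching $a$ is $C_i$. These sets are disjoint.

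The Mecke formula \cite[Theorem 4.1]{LP} states that
\[
\E\sum_{C\in\Pi_i}F(C,\Pi_i\setminus\{C\})=\int\E F(C,\Pi_i)\,d\Omega(C)
\]
for measurable $F\ge0$. A given $a$ is touched by no ball of $\Pi_i$ with probability at least $1/e$. Writing $I=\int|S_\xi|\,d\Omega^j$ and applying the formula in each coordinate, we obtain $\E\sum_{\xi\in\Pi}|S_\xi|=I$ and $\E|S'|\ge e^{-j}I$. So \eqref{mass} holds in expectation, and we fix an outcome for which it holds.

Consider a solution $(a_1,\dots,a_{2k})$ counted by $E_k(S'-b)$, with $a_l\in S'_{\xi_l}$. Let the $i$th ball $C$ of $\xi_l$ have place $v$ and level $t$. Since $|y_{a_l,v}|\ge|t|$, some index $l'\ne l$ has $|y_{a_{l'},v}|\ge|t|/(2k)$. Then $C$ touches $a_{l'}$, so $C$ is also the $i$th ball of $\xi_{l'}$. Hence, for each $i$, equality of the $i$th balls defines a partition of $\{1,\dots,2k\}$ with no singletons. Expanding $\|f_{S'}\|_{2k}^{2k}$ and omitting the terms that vanish, we get
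\[
E_k(S'-b)\le\sum_{\mathcal P_1,\dots,\mathcal P_j}\int\sum_{\xi_1,\dots,\xi_{2k}}\prod_{l=1}^{2k}|f_{S'_{\xi_l}}(\chi)|\,d\chi.
\]
The outer sum is over partitions with no singletons. The inner sum is over the tuples whose $i$th balls agree within each part of $\mathcal P_i$, for every $i$.

The inner sum thus has one free ball for each part $Q$ of each partition. We sum over these balls one at a time, using the inequality
\[
\sum_C\prod_{l\in Q}g_l(C)\le\prod_{l\in Q}\Big(\sum_Cg_l(C)^2\Big)^{1/2},
\]
which holds for non-negative $g_l$ when $|Q|\ge2$. At the end, each of the $2k$ factors has been replaced by $(\sum_\xi|f_{S'_\xi}(\chi)|^2)^{1/2}$. This proves \eqref{square}.
\end{proof}

Each ball in Lemma \ref{lem:cells} costs a constant factor, so we can afford only a bounded number of them. This is enough for the following reason. Either we soon reach sets to which Lemma \ref{lem:count} applies, or the sets become so small that Lemma \ref{lem:relations}, applied to the original set $B$, controls the right-hand side of \eqref{square}.

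\begin{proof}[Proof of Theorem \ref{thm:translates}]
Put $c=1/(2k)$, and let $J$ be the least integer with $(1-c)^{J-1}\le c$. Define
\[
\theta=\frac{\eta^3}{24k},\qquad\gamma=\frac{\theta^J}{4(J+1)},\qquad M=\frac8\gamma.
\]
These numbers depend only on $k$ and $\delta$. Below, implied constants may depend on $k$, $\delta$ and $\ell$.

We define sets $A_\xi\subset A$ and $B_\xi\subset B$ for all tuples $\xi$ of at most $J$ small balls, starting with $A$ and $B$ for the empty tuple. Suppose that $A_\xi$ and $B_\xi$ are both non-empty. We call $\xi$ \emph{flat} if at least half of the elements $a\in A_\xi$ satisfy
\begin{equation}\label{flat}
\sigma(a,B_\xi)\ge|B_\xi|^{1-c},
\end{equation}
and \emph{terminal} if it is flat or has length $J$. If it is not terminal, then for each small ball $C$ we put
\[
B_{(\xi,C)}=B_\xi\cap C,\qquad
A_{(\xi,C)}=\{a\in A_\xi\cap C:|B_\xi\cap C|\le\sigma(a,B_\xi)<|B_\xi|^{1-c}\}.
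\]
If $\xi$ is terminal, or if one of its sets is empty, its extensions receive empty sets.

When $a$ fails \eqref{flat}, the inequality in Definition \ref{def:sigma} fails for $D=B_\xi$ and $s=\sigma(a,B_\xi)+1$. Summing over these $a$, we see that every non-terminal $\xi$ of length less than $J$ satisfies
\[
\int|A_{(\xi,C)}||B_{(\xi,C)}|\,d\Omega(C)\ge\theta|A_\xi||B_\xi|.
\]
Let $T_j$ be the integral of $|A_\xi||B_\xi|$ against $\Omega^j$ over the terminal tuples of length $j$. Iterating the last inequality gives $\sum_{j=0}^J\theta^{-j}T_j\ge n^2$. So we may fix $j$ with $T_j\ge4\gamma n^2$. From now on, $\xi$ ranges over the terminal tuples of this length.

For $b\in B_\xi$, let $S_{\xi,b}$ be the set of $a\in A_\xi\cap G_b$ satisfying \eqref{flat} if $\xi$ is flat, and let $S_{\xi,b}=A_\xi\cap G_b$ otherwise. By Lemma \ref{lem:balls}, two given distinct points lie in $A_\xi\cup B_\xi$ for a set of $\xi$ of mass at most $1$. Since at most $\gamma n^2$ pairs $(a,b)$ have $a\notin G_b$, it follows that
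\begin{equation}\label{total}
\int\sum_{b\in B_\xi}|S_{\xi,b}|\,d\Omega^j\ge\tfrac12T_j-\gamma n^2\ge\gamma n^2.
\end{equation}
For the same reason, the terms with $|S_{\xi,b}|>M|B_\xi|$ contribute at most
\[
\frac2M\int|A_\xi|(|A_\xi|-1)\,d\Omega^j\le\frac{2n^2}M
\]
to \eqref{total}. Counting pairs in $B_\xi$ instead gives the same bound for the terms with $0<|S_{\xi,b}|<|B_\xi|/M$. So the terms with
\begin{equation}\label{balanced}
|B_\xi|/M\le|S_{\xi,b}|\le M|B_\xi|
\end{equation}
contribute at least $\gamma n^2/2$.

We can therefore fix $b\in B$ and a family of tuples satisfying $b\in B_\xi$ and \eqref{balanced}, either all flat or all non-flat, over which the integral of $|S_{\xi,b}|$ is at least $\gamma n/4$. Apply Lemma \ref{lem:cells}, with $S_\xi=S_{\xi,b}$ on this family and $S_\xi=\emptyset$ elsewhere. The resulting set $S'$ has $|S'|\ge e^{-J}\gamma n/8$. It remains to show that $E_k(S'-b)^{1/k}\ll n$.

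\smallskip
\emph{Case 1: the tuples are flat.} We first check that $E_k(S_\xi-b)\ll|S_\xi|^k$. If $|B_\xi|^{1-c}<\eta^{-4}$, this holds because $|S_\xi|\ll1$ by \eqref{balanced}. Otherwise it follows from Lemma \ref{lem:count} with $D=B_\xi$ and $s=|B_\xi|^{1-c}$, since then $\Delta=\eta^{-4}|B_\xi|^c\ll|S_\xi|^{1/(2k)}$. Now \eqref{square}, the triangle inequality and \eqref{mass} give
\[
E_k(S'-b)^{1/k}\ll\sum_{\xi\in\Pi}E_k(S'_\xi-b)^{1/k}\ll\sum_{\xi\in\Pi}|S_\xi|\ll|S'|\le n.
\]

\smallskip
\emph{Case 2: the tuples are not flat.} Then $j=J$. If $\xi=(C_1,\dots,C_J)$ and $a\in S'_\xi$, then \eqref{balanced} and the construction give
\begin{equation}\label{shrunk}
|S'_\xi|/M\le|B_\xi|\le|B\cap C_1|^{(1-c)^{J-1}}\le\sigma(a,B)^{1/(2k)}.
\end{equation}
Let $m_0$ be the least power of two that is at least $\max(M^2,\eta^{-4})$. We have
\[
\sum_{\xi\in\Pi}|f_{S'_\xi}(\chi)|^2=\sum_{\xi\in\Pi}\ \sum_{a,a'\in S'_\xi}\chi\left(\frac{a'-b}{a-b}\right).
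\]
The sets $S'_\xi$ are disjoint subsets of $G_b$. So at most $(m_0+\ell)n$ terms on the right have $|S'_\xi|<m_0$ or involve a ratio of height at most $\delta W$. We group the other terms according to the power of two $m\ge m_0$ with $m\le|S'_\xi|<2m$, and write each group as
\[
g_m(\chi)=\sum_{\zeta\in K^*}\rho_m(\zeta)\chi(\zeta),\qquad\text{where}\quad\sum_\zeta\rho_m(\zeta)\le2mn.
\]

Fix $m$ with $g_m\ne0$, and let $S$ be the union of the corresponding sets $S'_\xi$. By \eqref{shrunk}, every $a\in S$ has $\sigma(a,B)\ge(m/M)^{2k}\ge m^k$. Apply Lemma \ref{lem:relations} with $D=B$ and $s=m^k$. A pair $(a,a')$ counted by $\rho_m(\zeta)$ has $w_{a'}-w_a=L(\zeta)$, and this vector has norm greater than $\delta W$. By part (i), one of $a,a'$ lies in $N(L(\zeta))$. Given $\zeta$, each of them determines the other, so $\rho_m(\zeta)\ll n/m^k$. By Parseval's identity,
\[
\|g_m\|_k^k\le\|g_m\|_\infty^{k-2}\sum_\zeta\rho_m(\zeta)^2\le(2mn)^{k-1}\max_\zeta\rho_m(\zeta)\ll\frac{n^k}m.
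\]
Summing over the powers of two and using \eqref{square}, we conclude that
\[
E_k(S'-b)^{1/k}\ll n+\sum_mnm^{-1/k}\ll n.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:main}

We begin with two lemmas that supply the hypothesis \eqref{separated}. The first deals with sets of large height. It is the step that has no analogue for general translates, and it rests on the fact that $a$ and $-1/a$ are never large at the same place.

\begin{lemma}\label{lem:large}
Let $W\ge1000$ and $0<\gamma<1$. Let $X\subset K^*$ be a finite set with $-1\notin XX$, all of whose elements have height in $[7W/8,W]$. Then there is $A\subset X$ with $|A|\ge\gamma|X|$ for which the following holds, with $B=-1/A$. There are sets $G_b\subset A$, for $b\in B$, that satisfy $|A\setminus G_b|\le\gamma|A|$, and satisfy \eqref{separated} with $\delta=1/1000$ and $\ell=15$.
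\end{lemma}

\begin{proof}
Write $\pi(x)=L(x)_+$. For $a\in X$ and $b\in-1/X$, say that $a$ is \emph{bad} for $b$ if
\[
\|(\pi(b)-\pi(a))_+\|<W/8.
\]
In that case $\|(\pi(a)-\pi(b))_+\|<W/4$, because $h(a)-h(b)\le W/8$.

If at most $\gamma|X|$ elements are bad for each $b$, we take $A=X$. Otherwise we let $A$ consist of more than $\gamma|X|$ elements that are bad for the same $b$. Any $a,a'$ in this set satisfy $\|(\pi(a)-\pi(a'))_+\|<3W/8$. For $b'=-1/a'$, the vector $\pi(a')$ vanishes on the support of $\pi(b')$, so
\[
\pi(b')\le(\pi(b')-\pi(a))_++(\pi(a)-\pi(a'))_+.
\]
Since $\|\pi(b')\|\ge7W/8$, it follows that $a$ is not bad for $b'$. In both cases, then, the set $G_b$ of elements of $A$ that are not bad for $b$ satisfies $|A\setminus G_b|\le\gamma|A|$ for every $b\in B$.

Suppose that \eqref{separated} fails for some $b$. Then there are $16$ elements of $G_b$ such that $\zeta=(a'-b)/(a-b)$ has height at most $2\delta W$ for any two of them. For distinct $a,a'$ we have $b=(a'-\zeta a)/(1-\zeta)$, and so
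\[
\pi(b)\le\max(\pi(a),\pi(a'))+\pi(\zeta)+\pi(1/(1-\zeta))+\one_\infty.
\]
Therefore the vectors $g_a=(\pi(b)-\pi(a))_+$ satisfy
\[
\|\min(g_a,g_{a'})\|\le2h(\zeta)+2\le6\delta W.
\]
A sum of non-negative numbers is at most their maximum plus the sum of their pairwise minima. Since $g_a\le\pi(b)$ and $\|g_a\|\ge W/8$, summing over our $16$ elements gives
\[
2W\le\sum_a\|g_a\|\le W+\binom{16}2\cdot6\delta W<2W.
\]
This is a contradiction.
\end{proof}

For sets of bounded height we use the infinite places instead.

\begin{lemma}\label{lem:bounded}
For every $W\ge1$ there are $\delta>0$ and an integer $\ell\ge1$, depending only on $W$, with the following property. If $A,B\subset K$ are disjoint finite sets whose elements have height at most $W$, then there are sets $G_b\subset A$ that satisfy \eqref{separated} and
\[
\sum_{b\in B}|A\setminus G_b|^\ell\le2|A|^\ell.
\]
\end{lemma}

\begin{proof}
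Implied constants in this proof are absolute. Let $0<\varepsilon<1$ be small in terms of $W$, and put $\delta=\varepsilon^2/(2W)$ and $\ell=\lceil\varepsilon^{-2}\rceil$. A \emph{cluster} at $b$ is a set of $\ell$ elements of $A$, any two of which satisfy $h((a'-b)/(a-b))\le\varepsilon^2$. Let $U_b$ be the union of a maximal family of disjoint clusters at $b$. Then $G_b=A\setminus U_b$ contains no cluster, so it satisfies \eqref{separated}.

For an infinite place $v$, let $u_v(a)$ be the complex number $(a-b)/|a-b|$, computed in the embedding at $v$. For a probability measure $\nu$ on $A$, define
\[
F_b(\nu)=\sum_{v\mid\infty}d_v\left(|\E_\nu u_v|^2+|\E_\nu u_v^2|^2\right).
\]
We first show that the uniform measure $\nu$ on a cluster at $b$ satisfies
\begin{equation}\label{bilu}
F_b(\nu)\ll\varepsilon.
\end{equation}
Take distinct $a,a'$ in the cluster, and write $\zeta=(a'-b)/(a-b)$ and $\tau=|L(\zeta)|$. Thus $\|\tau\|\le2\varepsilon^2$. At a finite place, $\log|1-\zeta|_v\le\tau_v$. At an infinite place, put $\alpha_v=u_v(a')\overline{u_v(a)}$. The number $|1+\varepsilon-\alpha_v|$ is at least $\varepsilon$ and at least $|1-\alpha_v|$, so Bernoulli's inequality gives
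\[
|1-\zeta|_v\le|1-\alpha_v|+e^{\tau_v}-1\le|1+\varepsilon-\alpha_v|\Big(1+\frac{e^{\tau_v}-1}\varepsilon\Big)\le|1+\varepsilon-\alpha_v|\,e^{\tau_v/\varepsilon}.
\]
The product formula for $1-\zeta$ now yields
\[
\sum_{v\mid\infty}d_v\log\big|1+\varepsilon-u_v(a')\overline{u_v(a)}\big|\ge-4\varepsilon.
\]
When $a=a'$, the left-hand side is $\log\varepsilon\ge-1/\varepsilon$. Averaging over all $\ell^2$ pairs and expanding the logarithm, we obtain
\[
\log(1+\varepsilon)-\sum_{v\mid\infty}d_v\sum_{r\ge1}\frac{|\E_\nu u_v^r|^2}{r(1+\varepsilon)^r}\ge-5\varepsilon.
\]
This proves \eqref{bilu}.

By convexity, \eqref{bilu} also holds for the uniform measure on $U_b$, when $U_b$ is non-empty. Replacing this measure by the empirical measure of $\ell$ independent samples increases $F_b$ by at most $2/\ell$ in expectation. Say that a tuple in $A^\ell$ is \emph{centred} at $b$ if its empirical measure has $F_b\le C_0\varepsilon$. For a suitable absolute constant $C_0$, Markov's inequality shows that at least $|U_b|^\ell/2$ tuples are centred at $b$. The lemma therefore follows from the next claim.

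\begin{claim}
No tuple is centred at two distinct points $b,b'\in B$.
\end{claim}

Suppose that one is, and write $\E$ for the mean over its entries $a$. By Markov's inequality, there is an infinite place at which the bracketed expressions in $F_b$ and $F_{b'}$ are $O(\varepsilon)$, and at which
\[
\big|\log|b-b'|\big|+\E\big|\log|a-b|\big|+\E\big|\log|a-b'|\big|\ll W.
\]
We work in this embedding, and write $d=b-b'$ and $u=(a-b)/|a-b|$. For some $R=e^{O(W)}$ we have $|d|\ge1/R$, and at least $7/8$ of the entries are within distance $R$ of both $b$ and $b'$.

Every $w\in\C^*$ satisfies $|w|\ge\operatorname{Re}w+(\operatorname{Im}w)^2/(2|w|)$. Taking $w=\bar u(a-b')=|a-b|+\bar ud$ gives
\[
|a-b'|-|a-b|\ge\operatorname{Re}(\bar ud)+\frac{(\operatorname{Im}(\bar ud))^2}{2|a-b'|}.
\]
We have $\E\operatorname{Re}(\bar ud)=O(\sqrt\varepsilon|d|)$ and $\E(\operatorname{Im}(\bar ud))^2=(1/2+O(\sqrt\varepsilon))|d|^2$. The entries with $|a-b'|>R$ contribute at most $|d|^2/8$ to the latter mean. Hence
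\[
\E|a-b'|-\E|a-b|\ge\frac{|d|^2}{8R}-O(\sqrt\varepsilon|d|)>0,
\]
provided that $\varepsilon$ is small enough in terms of $W$. Exchanging $b$ and $b'$ gives the opposite inequality. This contradiction proves the claim.
\end{proof}

We can now prove our main result in a stronger form, as a bound for the energy.

\begin{theorem}\label{thm:energy}
Let $k\ge2$, and let $X\subset\C$ be finite with $|X|\ge2$. Then there exist $x\in X$ and $Y\subset(xX+1)\setminus\{0\}$ such that
\[
|Y|\gg_k|X|\qquad\text{and}\qquad E_k(Y)\ll_k|X|^k.
\]
\end{theorem}

We first deduce Theorem \ref{thm:general}. After dividing $X$ by a square root of $\lambda$, we may assume that $\lambda=1$. Let $X_0$ be the set of $x\in X$ for which $(xX+1)\setminus\{0\}$ has no subset $Y$ with $|Y|\gg_km$ and $E_k(Y)\ll_km^k$, the constants being those of Theorem \ref{thm:energy}. That theorem shows that $X_0$ has no subset of size $m$. For $x_1,\dots,x_k\in X\setminus X_0$, take corresponding sets $Y_1,\dots,Y_k$. By H\"older's inequality on the dual group, the equation $\prod y_i^{\pm1}=\prod(y_i')^{\pm1}$ has at most $\prod E_k(Y_i)^{1/k}$ solutions with $y_i,y_i'\in Y_i$. The Cauchy-Schwarz inequality then gives
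\[
|Y_1^{\pm1}\cdots Y_k^{\pm1}|\ge\prod_{i=1}^k\frac{|Y_i|^2}{E_k(Y_i)^{1/k}}\gg_km^k.
\]
This proves Theorem \ref{thm:general}, and with it Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:energy}]
If $|X|$ is bounded in terms of $k$, we can take $Y$ to be a single non-zero element of $XX+1$. So assume that $|X|$ is large. Remove $0$ and $\pm\sqrt{-1}$ from $X$, and remove one element from each remaining pair $\{x,-1/x\}\subset X$. This retains a positive proportion of $X$, and ensures that $0\notin X$ and $-1\notin XX$.

Next we pass to a number field. Consider the $\Q$-algebra generated by $X$ and by the inverses of all the non-zero numbers $x$, $x-x'$ and $xx'+1$ with $x,x'\in X$. By the Nullstellensatz, its quotient by a maximal ideal is a number field $K$. The quotient map is injective on $X$, preserves the two conditions above, and takes solutions of the energy equation to solutions. We may therefore assume that $X\subset K$.

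For $b=-1/x$ we have $xa+1=x(a-b)$. So it suffices to find $b\in-1/X$ and $S\subset X$ with $|S|\gg_k|X|$ and $E_k(S-b)\ll_k|X|^k$. Let $t\ge1$ be minimal such that at least half of the elements of $X$ have height at most $t$.

\smallskip
\emph{Case 1: some $x\in X$ has $h(x)>15kt$.} Take $b=-1/x$ and $S=\{a\in X:h(a)\le t\}$. For distinct $a,a'\in S$ we have
\begin{equation}\label{gcd}
\min\big(L(a-b)_-,|L(a'-b)|\big)\le|L(a-a')|+\one_\infty.
\end{equation}
Indeed, only places with $|a-b|_v<1$ matter. At such a place, apply the triangle inequality to $a-a'=(a-b)-(a'-b)$ if $|a'-b|_v\le1$, and to $a'-b=(a'-a)+(a-b)$ otherwise.

Suppose that a value $a$ occurs exactly once in a solution counted by $E_k(S-b)$. Then $L(a-b)_-$ is at most the sum of $|L(a'-b)|$ over the other $2k-1$ variables $a'$. It is therefore at most the sum of the corresponding minima in \eqref{gcd}, each of which has norm at most $7t$. Hence $h(a-b)\le14kt$, and so $h(b)\le14kt+t+1\le15kt$. This is a contradiction. Thus each solution involves at most $k$ distinct values, and $E_k(S-b)\ll_k|S|^k$.

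\smallskip
\emph{Case 2: all heights are at most $15kt$, and $t>1000$.} By the minimality of $t$, at least half of the heights lie in $[t,15kt]$. So there is $W\ge t$ such that $\gg_k|X|$ elements have height in $[7W/8,W]$. Apply Lemma \ref{lem:large} to these elements, with the constant $\gamma(k,1/1000)$ of Theorem \ref{thm:translates}. That theorem then provides $b$ and $S$.

\smallskip
\emph{Case 3: all heights are at most $15kt$, and $t\le1000$.} Apply Lemma \ref{lem:bounded} with $W=15000k$, $A=X$ and $B=-1/X$. The resulting $\delta$ and $\ell$, and hence $\gamma=\gamma(k,\delta)$, depend only on $k$. At most $2(2/\gamma)^\ell$ elements $b$ have $|A\setminus G_b|>\gamma|X|/2$. Since $|X|$ is large, it follows that $\sum_b|A\setminus G_b|\le\gamma|X|^2$. Theorem \ref{thm:translates} again provides $b$ and $S$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and Future Directions}

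Theorem \ref{thm:general} gives the order of magnitude of $\max_{x\in X}|(xX+1)^{(k)}|$ for every fixed $k$, but our constants are very small. Commutativity gives the upper bound $\binom{|X|+k-1}k$, and we do not know whether the maximum is always asymptotic to this. One can also ask whether the set $Y$ in Theorem \ref{thm:energy} can be chosen so that the energy equation has only the trivial solutions.

Our method is tied to the multiplicative group, because it needs the homomorphisms $x\mapsto\log|x|_v$. It does not address the second result of \cite{RNW}, on sums of squares and cubes. Nor does it cover the analogue of Theorem \ref{thm:main} in which $\log(e^t+1)$ is replaced by a polynomial. For the polynomial $t^4$, Makhul \cite{M} has obtained the exponent $31/12$, and it would be interesting to find the correct exponent there.

%%%%%%%%%%%%%%%%%%%%%
\end{document}
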